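\documentclass[12pt]{amsart}
\usepackage[a4paper,textwidth=450pt,textheight=675pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\FF{\mathbb F}
\newcommand\F{\mathcal F}
\newcommand\M{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\cR{\mathcal R}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cQ{\mathcal Q}
\newcommand\cZ{\mathcal Z}
\newcommand\cT{\mathcal T}
\newcommand\V{\mathsf V}
\newcommand\W{\mathsf W}
\newcommand\A{\mathsf A}
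\newcommand\one{\mathbf 1}
\newcommand\vir{\mathrm{vir}}
\DeclareMathOperator\eu{eu}
\DeclareMathOperator\DT{DT}
\DeclareMathOperator\Quot{Quot}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\prt{par}
\DeclareMathOperator\Reg{Reg}
\DeclareMathOperator\Def{Def}
\DeclareMathOperator\Ob{Ob}

\begin{document}
\title[Virtual counts of sheaves on toric Calabi--Yau 3-folds]{Sheaves on toric Calabi--Yau 3-folds: when virtual counts are Euler characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gholampour, Kool, and Young attached Donaldson--Thomas type invariants to a rank 2 equivariant reflexive sheaf on a toric Calabi--Yau 3-fold. Their Main Conjecture says that, in every curve class, these invariants add up to signed Euler characteristics. Under rigidity hypotheses, they deduced it from two further conjectures.

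In \emph{rank 2}, we remove both conjectures from their theorem. Without the rigidity hypotheses, we compute the contribution of each component of the torus fixed locus in closed form, and we show that the Main Conjecture is false as stated.

In \emph{arbitrary rank}, we prove the same unconditional theorem whenever the volume form has no zeros on the chosen compactification.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Y$ be a smooth toric Calabi--Yau 3-fold over $\C$, realized as a union of toric charts in a polarized smooth projective toric 3-fold $(X,H)$. Write $T$ for the dense torus, $\kappa=t_1t_2t_3$ for the character of the volume form of $Y$, and $T_0=\ker\kappa$. Let $\M$ be a moduli space of $\mu$-stable torsion free sheaves of rank $r$ on $X$, and let $\M_{Y\subset X}$ be the locus where $Q=\F^{**}/\F$ is supported in $Y$. We say that a subscheme of $\M$ has \emph{constant hull} $\cR$ if its closed points lie in $\M_{Y\subset X}$ and satisfy $\F^{**}\cong\cR$.

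For $r=2$, A.~Gholampour, M.~Kool, and B.~Young \cite{GKY} use virtual localization to attach a rational number $\DT(\cC)$ to a connected component $\cC\subset\M^T$ with constant hull. We recall the definition in Section \ref{sec:inv}; for us it includes the Calabi--Yau specialization. Let $C_\tau$ be the compact toric curves of $Y$, with normal bundles $\cO(m_\tau)\oplus\cO(-2-m_\tau)$, and let $d_\tau$ be the multiplicity of $Q$ along $C_\tau$. Put
\[
\epsilon=(-1)^{\,r\chi(Q)+\sum_\tau d_\tau(m_\tau+c_1(\cR)C_\tau)}.
\]
Fix $c_1,c_2$ and suppose that all components $\cC$ of $\M_{Y\subset X}^T$, for all $c_3$, have the same constant hull $\cR$. The Main Conjecture \cite[Conj.~6.1]{GKY} asserts that
\begin{equation}\label{main}
\sum_{\cC}\DT(\cC)\,q^{c_3}=\sum_{\cC}\epsilon\, e(\cC)\,q^{c_3},
\end{equation}
where $e(\cdot)$ is the topological Euler characteristic. In \cite{GKY} the right hand side is written as a sum over double box configurations. The identity fails term by term.

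The main result of \cite{GKY} on \eqref{main} is their Theorem 6.24. It assumes that $\Ext^1(\cR,\cR)$ and $\Ext^2(\cR,\cR)$ have no $T_0$-fixed part, and that the $T_0$-fixed components are compact with constant hull. It also assumes two conjectures: smoothness of $\M^{T_0}$ and a parity formula \cite[Conj.~4.12, 6.21]{GKY}. These are modelled on conjectures of R.~Pandharipande and R.~P.~Thomas \cite{PT}.

The rank 1 case of \eqref{main} is due to Maulik--Nekrasov--Okounkov--Pandharipande \cite{MNOP}. For stable pairs, the vertex is determined by the DT/PT correspondence of Kuhn--Liu--Thimm \cite{KLT}; see also \cite{JWY}. In higher rank, the Euler characteristics for 0-dimensional $Q$ are computed in \cite{GK2,GK3,BY}. Virtual counts of quotients of locally free sheaves are studied in \cite{BR,FMR}. The results below allow singular hulls and arbitrary 1-dimensional cokernels.

We call $X$ a \emph{log Calabi--Yau compactification} if the volume form of $Y$, viewed as a rational 3-form on $X$, has no zeros. This holds for all the standard compactifications in \cite[Ex.~4.2]{GKY}.

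\begin{mainthm}\label{A}
Let $\cR$ be a $T$-equivariant $\mu$-stable reflexive sheaf of rank $r$ on $X$ with
\begin{equation}\label{rigid}
\Ext^1(\cR,\cR)^{T_0}=\Ext^2(\cR,\cR)^{T_0}=0.
\end{equation}
Assume that $r=2$, or that $X$ is a log Calabi--Yau compactification. Then every connected component $\cZ\subset\M^{T_0}$ with constant hull $\cR$ is projective, and
\[
\sum_{\cC\subset\cZ^T}\DT(\cC)=\epsilon\,e(\cZ).
\]
\end{mainthm}

Summing over $\cZ$ gives \cite[Thm.~6.24]{GKY} without either conjecture, together with its extension to every rank. The proof bypasses the two conjectures. For $r\ge3$ we do not know whether the condition on $X$ can be dropped.

\medskip
\noindent{\large\textit{Part I: Rank 2}}
\medskip

In rank 2 we determine the invariants without assuming \eqref{rigid}. In Section \ref{sec:fixed} we attach a planar contour map to each component $\cC$. The contours separate \emph{regions} $\Omega$ of integer heights $h_\Omega\ge0$. The regions of positive height are grouped into \emph{islands}, which are \emph{pinned} or \emph{free}. The free islands index the factors of $\cC\cong\PP^1\times\cdots\times\PP^1$. Define
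\[
\Pi(\cC)=\prod_{h_\Omega>0}h_\Omega^{\,e(\Omega)},\qquad
\sigma(\cC)=\sum_{\Omega\text{ in a pinned island}}e(\Omega).
\]
The sheaf $\cR$ has its own contour map, which defines $\Pi(\cR)$ and $\sigma(\cR)$.

\begin{mainthm}\label{B}
Let $r=2$ and suppose $n:=\sigma(\cR)-\sigma(\cC)\ge0$. If $n>0$, then $\DT(\cC)=0$. If $n=0$, then
\[
\DT(\cC)=\epsilon\,\frac{\Pi(\cC)}{\Pi(\cR)}\prod_{I\ \mathrm{free}}w(I),\qquad
w(I)=\begin{cases}2\sum_{\Omega\subset I}e(\Omega)/h_\Omega& \text{if } e(I)=1,\\ 2&\text{if } e(I)=0,\\ 0&\text{if } e(I)<0.\end{cases}
\]
\end{mainthm}

The inequality $n\ge0$ is automatic whenever the factor by which one divides in the definition of $\DT(\cC)$ is non-zero (Remark \ref{rem:n}). The calculation behind Theorem \ref{B} also gives a criterion for \eqref{main} that only involves $\cR|_Y$. Recall that the toric data of $\cR$ assign to each ray $\rho$ an integer $v_\rho\ge0$ and, if $v_\rho>0$, a line $p_\rho\subset\C^2$ \cite[Def.~2.2]{GKY}.

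\begin{mainthm}\label{C}
Let $r=2$. Suppose the fan of $Y$ is the cone over a triangulated polygon without interior vertices. Suppose that, for each line $p$ and each $j\ge1$, the vertices $\rho$ with $p_\rho=p$ and $v_\rho\ge j$ are consecutive on the boundary. Then
\[
\sum_{\cC\subset\cQ^T}\DT(\cC)=\epsilon\,e(\cQ)
\]
for every connected component $\cQ$ of the $T_0$-fixed locus of the Quot scheme of quotients of $\cR$ of dimension $\le1$ supported in $Y$. In particular, the Main Conjecture holds for such $Y$ and $\cR$.
\end{mainthm}

The condition on $\cR$ holds when the $p_\rho$ are distinct, and it always holds for $Y=\C^3$. It cannot be dropped:

\begin{mainthm}\label{D}
The Main Conjecture of \cite{GKY} is false. For the resolved conifold $Y$, there are $X,H,\cR,c_1,c_2$ satisfying its hypotheses such that the leading coefficients of the two sides of \eqref{main} are $-\frac12$ and $-1$.
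\end{mainthm}

Our tool in rank 2 is a description of $T_0$-equivariant torsion free sheaves by maps from a planar complex to a Bruhat--Tits tree. Equivariant vector bundles are described by maps to buildings in \cite{KMT,DGKM}. Spaces of maps from planar complexes to buildings are studied in \cite{FKK}. The contours are a form of the double dimer configurations of \cite{GKY,JWY,BY}, and a relation between double dimers and $T_0$-fixed components was predicted in \cite{GKY}.

\medskip
\noindent{\large\textit{Part II: Arbitrary rank}}
\medskip

In higher rank we need no description of $\cZ$. It carries a symmetric obstruction theory, so K.~Behrend's theorem \cite{Beh} applies. The group $T/T_0$ scales the symmetry with weight one. Together with a theorem of N.~A'Campo \cite{ACa}, this forces the Behrend function to be a sign at every fixed point, isolated or not. Related fixed point formulae are proved in \cite{BF,JT,JKS}. The effect of a $\C^*$-action on the local monodromy is also used by Y.~Jiang \cite{Jia}.

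\medskip
\noindent\textbf{Notation.} Cones of dimension 3, 2, 1 are denoted by $\alpha,\tau,\rho$, with affine open sets $U_\alpha,U_\tau,U_\rho$. A ray $\rho$ has primitive generator $n_\rho$ and divisor $D_\rho$. We have $\langle\kappa,n_\rho\rangle=1$ for the rays of $Y$. We write $V(Y)$ for the maximal cones of $Y$ and $E_c(Y)$ for the cones of its compact toric curves. On a chart of $Y$, the coordinate $x_i$ has character $t_i$, so $z=x_1x_2x_3$ has character $\kappa$. We write $\eu(\cdot)$ for the equivariant Euler class and $s=\eu(\kappa)$. For an equivariant $K$-class $G$ with dual $\overline G$, we set $G^\dagger=\kappa^{-1}\overline G$.

\section{Donaldson--Thomas type invariants}\label{sec:inv}

In this section $\cR$ is a $T$-equivariant reflexive sheaf of any rank on $X$. It is assumed to be $\mu$-stable whenever $\M$ is mentioned. We recall the invariants and explain the sign $\epsilon$.

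\subsection{Quot schemes}
Let $\Quot_Y(\cR)$ parametrize the quotients $Q=\cR/\F$ of dimension $\le1$ supported in $Y$. Let $Y_1$ be the union of the fixed points and compact toric curves of $Y$. The $T_0$-orbits of dimension $\le1$ in $Y$ are $T$-orbits, so a $T_0$-fixed quotient is supported on $Y_1$. This is a closed condition in the Quot scheme of $X$. Hence each connected component $\cQ\subset\Quot_Y(\cR)^{T_0}$ is projective. The multiplicities $d_\tau$ are upper semicontinuous and $\sum d_\tau HC_\tau$ is constant on $\cQ$. So the $d_\tau$ and $\epsilon$ are constant on $\cQ$.

\begin{lemma}\label{lem:quot}
Let $\cZ\subset\M^{T_0}$ be a connected component with constant hull $\cR$. Then taking kernels defines a bijective closed immersion $\cQ\to\cZ$ for some component $\cQ$. In particular, $\cZ$ is projective.
\end{lemma}
\begin{proof}
We have $\Hom(\F,\cR)=\Hom(\cR,\cR)=\C$. Therefore $\Quot_Y(\cR)\to\M$ is injective on closed points, and its differential $\Hom(\F,Q)\to\Ext^1(\F,\F)$ is injective. The map is equivariant. So $\cZ$ is the disjoint union of the closed images of finitely many components $\cQ$, and by connectedness there is only one.
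\end{proof}

\subsection{Serre duality and signs}
Let $\chi(\cdot,\cdot)$ be the equivariant Euler pairing on $X$, taken in families where appropriate. If $G$ or $G'$ is supported in $Y$, Serre duality gives $\chi(G',G)=-\chi(G,G')^\dagger$. Hence the class
\begin{equation}\label{V}
\V:=\chi(\cR,\cR)-\chi(\F,\F)=\chi(\cR,Q)+\chi(Q,\cR)-\chi(Q,Q)
\end{equation}
satisfies $\V=-\V^\dagger$. Since $\kappa$ is primitive, $\dagger$ fixes no character of $T$. So a virtual $T$-representation $G=-G^\dagger$ can be written as $G^+-(G^+)^\dagger$, and its \emph{parity} $\prt(G):=\rk G^+\in\Z/2$ is independent of the choice of $G^+$.

\begin{lemma}\label{lem:sign}
At every $T$-fixed point of $\Quot_Y(\cR)$ we have $(-1)^{\prt(\V)}=\epsilon$.
\end{lemma}
\begin{proof}
The parity of $\chi(\cR,Q)+\chi(Q,\cR)$ is
\[
\rk\chi(\cR,Q)=r\chi(Q)-\sum_\tau d_\tau c_1(\cR)C_\tau.
\]
By Riemann--Roch, $\rk\chi(Q,Q')=0$ for sheaves of dimension $\le1$. Thus $\prt\chi(Q,Q)$ is additive on the equivariant $K$-group of sheaves supported on $Y_1$. Up to characters, this group is generated by the structure sheaves of fixed points $x$ and curves $C_\tau$. For $\chi(\cO_x,\cO_x)$ we can take $G^+=1-T_xY$, which has even rank. For $\chi(\cO_{C_\tau},\cO_{C_\tau})$ we can take $G^+=\chi(\cO_{C_\tau})-\chi(N_1)$, where $N_1\cong\cO(m_\tau)$ is a summand of the normal bundle. This has rank $-m_\tau$.
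\end{proof}

\subsection{The invariants}
The scheme $\M$ has a $T$-equivariant perfect obstruction theory with deformation space $\Ext^1(\F,\F)$ and obstruction space $\Ext^2(\F,\F)$ \cite{Tho}. For a component $\cC\subset\M^T$ with constant hull $\cR$, the definition of \cite[Sect.~4.4]{GKY} is
\begin{equation}\label{def1}
\DT(\cC)=\int_{[\cC]^\vir}\frac{1}{\eu(N^\vir)\,\eu(\chi(\cR,\cR)-1)}\bigg|_{s=0}.
\end{equation}
Under \eqref{rigid} we use this definition in every rank. In rank 2, $\M^T$ and $\Quot_Y(\cR)^T$ are smooth \cite[Thm.~2.10, Prop.~2.11]{GKY}, and \eqref{def1} is interpreted in \cite{GKY} as
\begin{equation}\label{def2}
\DT(\cC)=\int_\cC\eu(T_\cC-\V)\Big|_{s=0}.
\end{equation}
This makes sense for any component $\cC\subset\Quot_Y(\cR)^T$ on which $T_\cC-\V^T$ is the class of a vector bundle.

On a component $\cQ$, split the non-zero $T_0$-weights of $\V$ by a generic hyperplane. This gives $\V=\V^{T_0}+N^+-(N^+)^\dagger$. The integer $b=\rk N^+$ is constant on $\cQ$, and Lemma \ref{lem:sign} reads
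\begin{equation}\label{sign}
\epsilon=(-1)^{b+\prt(\V^{T_0})}.
\end{equation}
The factor $\eu((N^+)^\dagger-N^+)$ of the integrand is regular along $s=0$, with value $(-1)^b$. The remaining factor is homogeneous in $s^{\pm1}$ and Chern classes on $\cC$. Its degree is the dimension of the cycle of integration, so it contributes no negative powers of $s$. Hence the specializations exist. In rank 2 we obtain
\begin{equation}\label{red2}
\DT(\cC)=(-1)^b\int_\cC\eu(T_\cC-\V^{T_0}).
\end{equation}
In any rank, if \eqref{rigid} holds and $\cZ$ has constant hull $\cR$, virtual localization \cite{GP} for the action of $T/T_0$ on $\cZ$ gives
\begin{equation}\label{redr}
\sum_{\cC\subset\cZ^T}\DT(\cC)=(-1)^b\deg[\cZ]^\vir.
\end{equation}

\bigskip
\noindent{\large\textit{Part I: Rank 2}}

\section{Fixed loci}\label{sec:fixed}

In this section we describe the $T_0$- and $T$-fixed loci of $\Quot_Y(\cR)$ for $r=2$.

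\subsection{Lattices}
Trivialize $\cR$ equivariantly on the dense torus, with fibre $\C^2$. A \emph{lattice} is a finitely generated $\C[z]$-submodule $\Lambda\subset\C[z^{\pm1}]^2$ with $\Lambda[z^{-1}]=\C[z^{\pm1}]^2$. Lattices modulo powers of $z$ are the vertices of the Bruhat--Tits tree $\cT$ \cite[Ch.~II]{Ser}. The neighbours of $[\Lambda]$ correspond to the lines in $\Lambda/z\Lambda$.

Let $\F\subset\cR$ be a point of $\Quot_Y(\cR)^{T_0}$. For $\alpha\in V(Y)$ and $k\in\Z^3$, define
\[
\Lambda_\F(k)=\{f\in\C[z^{\pm1}]^2 : x^kf\in\F(U_\alpha)\}.
\]
These lattices increase with $k$ and satisfy $\Lambda_\F(k+\one)=z^{-1}\Lambda_\F(k)$, where $\one=(1,1,1)$. They are the $T_0$-weight spaces of $\F(U_\alpha)$, so they determine it. A generator $x^uf$ of $\F(U_\alpha)$ contributes the generator $z^{\max_i(u_i-k_i)}f$ to $\Lambda_\F(k)$. Therefore, for $L\gg0$,
\begin{equation}\label{stab}
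\Lambda_\F(k+\mathbf e_i)=\Lambda_\F(k)\qquad\text{whenever }\min k=0\text{ and }k_i\ge L.
\end{equation}
For such $k$, the lattice only depends on the localization $\F(U_\alpha)[x_i^{-1}]$.

By flatness, the colength of $\Lambda_\F(k)$ in $\Lambda_\cR(k)$ is constant on a component $\cQ$. So one $L$ works for $\cR$ and all of $\cQ$. We always take $L$ sufficiently large in terms of $\cQ$.

For a non-zero cone $\lambda$ of $Y$, let $\Sigma_\lambda$ be the set of real tuples $(k_\rho)$, indexed by the rays of $Y$, with
\[
0\le k_\rho\le L,\qquad \min_\rho k_\rho=0,\qquad k_\rho=L\ \text{ for }\rho\not\subset\lambda.
\]
Let $\Sigma=\bigcup_\lambda\Sigma_\lambda$. Projection identifies $\Sigma_\lambda$ with the convex set $\{|k_\rho-k_{\rho'}|\le L\}$ in $\R^{\dim\lambda}/\R\one$, which is a hexagon, a segment, or a point. We triangulate $\Sigma$ by the lines $k_\rho-k_{\rho'}\in\Z$. An edge joins integral points $k<k'$ such that $k'-k$ has entries in $\{0,1\}$.

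The map $k\mapsto\sum(L-k_\rho)n_\rho$ embeds $\Sigma$ in the sphere $S^2$ of directions of the fan of $X$. It takes $\Sigma_\lambda$ onto the spherical simplex of $\lambda$. Let $\Sigma^\partial$ be the union of all points $\Sigma_\rho$ and all segments $\Sigma_\tau$ with $\tau\notin E_c(Y)$. It contains the boundary of $\Sigma$ in $S^2$.

\begin{lemma}\label{lem:lattice}
The points of $\Quot_Y(\cR)^{T_0}$ satisfying \eqref{stab} correspond bijectively to the systems of lattices $\Lambda(k)$ at the vertices of $\Sigma$ which equal $\Lambda_\cR$ on $\Sigma^\partial$ and satisfy
\begin{equation}\label{incl}
z\Lambda(k')\subset\Lambda(k)\subset\Lambda(k')\qquad\text{for every edge }k<k'.
\end{equation}
\end{lemma}
\begin{proof}
A subsheaf gives such a system, because the lattices on $\Sigma_\lambda$ only depend on $\F|_{U_\lambda}$. Conversely, extend a system from $\Sigma_\alpha$ to $\Z^3$ using \eqref{stab} and $\Lambda(k+\one)=z^{-1}\Lambda(k)$. Truncating coordinates at $L$ sends an edge of the infinite triangular lattice to an edge or a vertex. So \eqref{incl} implies that the extension increases with $k$, and it defines a finitely generated module on $U_\alpha$. These modules glue, and they agree with $\cR$ outside $Y_1$. Since $\cR$ is reflexive, they form a subsheaf of $\cR$.
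\end{proof}

\subsection{Contours}
A triangle $k<k'<k''$ of $\Sigma$ gives inclusions
\[
z\Lambda(k'')\subset\Lambda(k)\subset\Lambda(k')\subset\Lambda(k'')
\]
whose colengths add up to 2. An inclusion of colength 0 or 2 joins lattices in the same class. An inclusion of colength 1 gives an edge of $\cT$. Thus $k\mapsto[\Lambda_\F(k)]$ extends to a simplicial map
\[
\phi_\F:\Sigma\to\cT,
\]
which contracts either one or all three edges of each triangle.

\begin{definition}
A \emph{contour} is a connected component of the preimage of the midpoint of an edge of $\cT$. A \emph{region} is a connected component of the preimage of a vertex. A region is \emph{pinned} if it meets $\Sigma^\partial$. We denote the set of regions by $\Reg(\F)$.
\end{definition}

The contours are disjoint loops and arcs, and the arcs end on $\Sigma^\partial$. Each component of their complement deformation retracts onto a region. Contours and regions only depend on the colengths, so they are the same for all points of $\cQ$.

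A loop is \emph{trivial} if it bounds a disc in $S^2$ disjoint from $\Sigma^\partial$. This disc is unique and lies in $\Sigma$. The regions in such discs are called \emph{inner}, and the others \emph{outer}.

Now let $\F$ be $T$-fixed. Equivalently, all its lattices are graded. The class of a graded lattice is represented by $\C[z]p+z^h\C[z]^2$, for a unique \emph{height} $h\ge0$ and a line $p$ which is unique if $h>0$. Extend the height linearly to a function $h:\Sigma\to\R_{\ge0}$. It is constant on each region $\Omega$, with value $h_\Omega$, and it takes integer values only on regions.

An \emph{island} is a connected component of $\{h>0\}$. It is \emph{pinned} if it meets $\Sigma^\partial$, and \emph{free} otherwise. The line $p$ is constant on each island.

The heights are constant on a component $\cC\subset\cQ^T$. By Lemma \ref{lem:lattice}, the line $p$ is prescribed on pinned islands and arbitrary on free ones. Since $\cC$ is smooth, it follows that
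\[
\cC\cong\prod_{I\text{ free}}\PP^1.
\]
Let $y_I=\Hom(p,\C^2/p)$ be the tangent bundle of the factor $I$. Put $y_\Omega=y_I$ if $\Omega$ lies in the free island $I$, and $y_\Omega=1$ otherwise. Note that $y_\Omega+y_\Omega^{-1}=2$ in $K_0(\cC)$. Define
\begin{equation}\label{W}
\W_\Omega=\sum_{j=0}^{h_\Omega-1}\big(y_\Omega\kappa^j-y_\Omega^{-1}\kappa^{-j-1}\big)
=\frac{2-y_\Omega\kappa^{h_\Omega}-y_\Omega^{-1}\kappa^{-h_\Omega}}{1-\kappa}.
\end{equation}

\subsection{Components with constant hull}
We call $\cQ$ \emph{taut} if $\phi_\F(\Omega)$ is independent of $\F\in\cQ$ for each outer region $\Omega$.

\begin{proposition}\label{prop:tower}
If $\cQ$ is taut, then $\cB=\cQ_{\mathrm{red}}$ is an iterated $\PP^1$-bundle with one step for each trivial loop. On each component $\cC\subset\cB^T$,
\[
T_\cB-T_\cB^\dagger=\sum_{\gamma\ \mathrm{trivial}}\big(\W_{\mathrm{in}(\gamma)}-\W_{\mathrm{out}(\gamma)}\big),
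\]
where $\mathrm{in}(\gamma)$ and $\mathrm{out}(\gamma)$ are the regions immediately inside and outside $\gamma$.
\end{proposition}
\begin{proof}
Go through the trivial loops from the outside inwards. Given a lattice $\Lambda$ for $\mathrm{out}(\gamma)$, choose a line in $\Lambda/z\Lambda$ and assign its preimage in $\Lambda$ to $\mathrm{in}(\gamma)$. These choices form an iterated $\PP^1$-bundle $\cB$.

At each vertex of $\Sigma$, rescale the lattice of its region by a power of $z$ so that its determinant is the one prescribed by $\cQ$. Then \eqref{incl} holds. Lemma \ref{lem:lattice} gives a flat family of subsheaves, and hence a bijective morphism $\cB\to\cQ$. The chosen lines can be recovered from the subsheaf, also over the dual numbers. So the morphism is a closed immersion.

On $\cC$, let $h$ be the height of $\mathrm{out}(\gamma)$. Up to a character, $\Lambda/z\Lambda$ has class $p+\kappa^h\,\C^2/p$. The relative tangent line $\ell$ of the step $\gamma$ is therefore $y\kappa^h$ if $\mathrm{in}(\gamma)$ has height $h+1$, and $y^{-1}\kappa^{-h}$ if it has height $h-1$. Here $y$ belongs to the higher of the two regions. In both cases $\ell-\ell^\dagger=\W_{\mathrm{in}(\gamma)}-\W_{\mathrm{out}(\gamma)}$.
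\end{proof}

\begin{proposition}\label{prop:taut}
The component $\cQ$ of Lemma \ref{lem:quot} is taut.
\end{proposition}
\begin{proof}
On pinned regions, $\phi_\F$ is determined by $\cR$. Let $\Omega$ be an outer region which is not pinned. All contours adjacent to it are loops. At least two of them have points of $\Sigma^\partial$ on the side away from $\Omega$, since otherwise $\Omega$ would be inner. These two loops are non-trivial, so the regions beyond them are outer.

Continuing in both directions, we find a chain of regions $\Omega_0,\dots,\Omega_l$ through $\Omega$, with $\Omega_0$ and $\Omega_l$ pinned, and distinct loops $\gamma_i$ separating $\Omega_i$ from $\Omega_{i+1}$. The loops cut $S^2$ into zones $S_i\supset\Omega_i$. Fix $\F\in\cQ$ and write $\phi_\F(\Omega_i)=[\Lambda_i]$. We claim that
\begin{equation}\label{geod}
\operatorname{dist}([\Lambda_0],[\Lambda_l])=l.
\end{equation}
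This proves the proposition, because geodesics in a tree are unique.

For $0<i<l$ choose a nilpotent endomorphism $\nu_i$ of $\Lambda_i$ as follows. If $[\Lambda_{i-1}]\ne[\Lambda_{i+1}]$, take $\nu_i=0$. Otherwise, take $\nu_i$ non-zero on the line in $\Lambda_i/z\Lambda_i$ defined by $[\Lambda_{i+1}]$. For $t\in\C$, put
\[
G_i=(1+t\nu_1)\cdots(1+t\nu_{i-1})\in\mathrm{SL}_2(\C[z^{\pm1}]),\qquad G_0=G_1=1.
\]
The triangle of a maximal cone $\alpha\notin V(Y)$ meets no loop, so it lies in one zone. Apply $G_i$ to all lattices in $S_i$, and to $\F(U_\alpha)$ for all such triangles in $S_i$. Since $G_{i+1}\Lambda_i=G_i\Lambda_i$, the inclusions \eqref{incl} persist across $\gamma_i$. As in Lemma \ref{lem:lattice}, the resulting modules glue.

We obtain a family $\F_t$ of $T_0$-equivariant torsion free sheaves on $X$ with $\F_0=\F$. It is flat, since its weight spaces are free over $\C[t]$. Each $\F_t$ is reflexive outside $Y_1$. For $t\ne0$ the path $[G_i\Lambda_i]$ does not backtrack, so its endpoints are at distance $l$.

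By openness of stability, $\F_t$ lies in $\cZ$ for general $t$. Hence $\F_t^{**}\cong\cR$. The two $T_0$-equivariant structures on this simple sheaf differ by a character. Its square is trivial because $\det G_i=1$, so the character is trivial. On the dense torus, the isomorphism is thus an element of $\mathrm{GL}_2(\C[z^{\pm1}])$. It acts on $\cT$ by an isometry taking $\phi_{\F_t}|_{\Sigma^\partial}$ to $\phi_\cR|_{\Sigma^\partial}$. This proves \eqref{geod}.
\end{proof}

\section{Vertex/edge calculation}

In this section we express $\V^{T_0}$ through the topology of the regions and deduce Theorem \ref{B}.

\subsection{The $T_0$-fixed part}

\begin{theorem}\label{thm:V}
On every component $\cC\subset\Quot_Y(\cR)^T$,
\[
\V^{T_0}=\sum_{\Omega\in\Reg(\F)}e(\Omega)\W_\Omega-\sum_{\Omega\in\Reg(\cR)}e(\Omega)\W_\Omega\ \in K_0(\cC)[\kappa^{\pm1}].
\]
\end{theorem}
\begin{proof}
Let $\FF$ be the universal subsheaf. For a cone $\lambda$ of dimension 2 or 3, let $\chi_\lambda$ be the Euler pairing on $U_\lambda$ and put $J_\lambda=(1-\kappa)\chi_\lambda^{T_0}$. The \v Cech calculation of \cite[Sect.~5]{GKY} gives
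\begin{equation}\label{cech}
(1-\kappa)\V^{T_0}=J(\cR,\cR)-J(\FF,\FF),\qquad J:=\sum_{\alpha\in V(Y)}J_\alpha-\sum_{\tau\in E_c(Y)}J_\tau.
\end{equation}
We compare $J$ with a sum over the cells of $\Sigma$.

The group $K_0^T(U_\lambda\times\cC)$ is free over $K_0(\cC)$ on the line bundles $x^u\cO$ with $u\in\Z^{\dim\lambda}$. For a real point $k\in\Sigma_\lambda$, define a $K_0(\cC)$-linear map $g_k$ by
\[
g_k(x^u\cO)=\kappa^{\max_{\rho\subset\lambda}(u_\rho-k_\rho)},
\]
allowing real exponents. Let $[\cdot]_\Z$ discard the terms with non-integral exponent, and let $k(c)$ be the barycentre of a cell $c$. Set
\[
P_\lambda(G,G')=\sum_{c\subset\Sigma_\lambda}(-1)^{\dim c}\Big[\,\overline{g_{k(c)}(G)}\,g_{k(c)}(G')\Big]_\Z,
\qquad P:=\sum_{\alpha\in V(Y)}P_\alpha-\sum_{\tau\in E_c(Y)}P_\tau.
\]

\smallskip
\noindent\textbf{Step 1: line bundles.} Let $G=x^u\cO$ and $G'=x^{u'}\cO$ occur in the class of $\cR$ or $\FF$, and put $d=u'-u$. Since $L$ is large, $u$ and $u'$ lie in $\Sigma_\lambda$ modulo $\R\one$. We have $J_\lambda(G,G')=\kappa^{\max d}$.

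The function
\[
\psi(k)=\max_\rho(u'_\rho-k_\rho)-\max_\rho(u_\rho-k_\rho)
\]
takes values in $[\min d,\max d]$. On an open cell it is either a constant integer or nowhere an integer. Hence $P_\lambda(G,G')=\sum_je(\psi^{-1}(j))\kappa^j$.

Let $\min d\le j\le\max d$. The set $\{\psi\ge j\}$ is the union over $\rho$ of the convex sets
\[
\{k\in\Sigma_\lambda : u'_\rho-k_\rho-j\ge u_{\rho'}-k_{\rho'}\text{ for all }\rho'\}.
\]
Such a set is empty if $d_\rho<j$, and contains $u$ otherwise. So $\{\psi\ge j\}$ is star-shaped. Likewise $\{\psi\le j\}$ is star-shaped about $u'$. Their union is convex, so their intersection has Euler characteristic 1. Therefore
\[
(P_\lambda-J_\lambda)(G,G')=\sum_{\min d\le j<\max d}\kappa^j.
\]
It follows that $2(P_\alpha-J_\alpha)=\sum_{\tau\subset\alpha}(P_\tau-J_\tau)$ on $(G,G')$. By sesquilinearity, the same holds on $(\cR,\cR)$ and $(\FF,\FF)$.

After summing over $\alpha$, we see that $P-J$ only involves the cones $\tau\notin E_c(Y)$. On these, $\FF$ and $\cR$ agree. So we may replace $J$ by $P$ in \eqref{cech}.

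\smallskip
\noindent\textbf{Step 2: the sheaf $\FF$.} Write $\FF_\lambda(m)\subset\C^2\otimes\cO_\cC$ for the $T$-weight spaces on $U_\lambda$. Then $g_k(\FF)=\sum_t\mathrm{gr}_t\,\kappa^t$, where the $\mathrm{gr}_t$ are the graded pieces of the filtration
\[
t\mapsto\FF_\lambda(\lfloor k+t\one\rfloor),\qquad t\in\R.
\]
Indeed, both sides are additive, and they agree on line bundles.

This filtration has two jumps $t'\le t''$, counted with multiplicity. They are continuous in $k$. They are affine on each open cell, because there the order of the numbers $j-k_\rho$, for $j\in\Z$, does not change. At a vertex, $t''-t'$ is the height. Hence $t''-t'=h(k)$ everywhere, and
\[
\Big[\,\overline{g_k(\FF)}\,g_k(\FF)\Big]_\Z=\begin{cases}2+y_\Omega\kappa^{h_\Omega}+y_\Omega^{-1}\kappa^{-h_\Omega}&\text{if $k$ lies in a region }\Omega,\\2&\text{otherwise.}\end{cases}
\]
The same applies to $\cR$.

The sum $P$ counts each cell of $\Sigma$ once, apart from the points $\Sigma_\rho$, where $\FF$ and $\cR$ agree. Using \eqref{W}, we obtain
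\[
(1-\kappa)\V^{T_0}=\sum_{\Reg(\cR)}e(\Omega)\big(2-(1-\kappa)\W_\Omega\big)-\sum_{\Reg(\F)}e(\Omega)\big(2-(1-\kappa)\W_\Omega\big).
\]
Since $\V^{T_0}$ is a Laurent polynomial, setting $\kappa=1$ shows that the terms $2e(\Omega)$ cancel. Dividing by $1-\kappa$ proves the theorem.
\end{proof}

\subsection{A closed formula}

\begin{proof}[Proof of Theorem \ref{B}]
A free island $I$ is a proper connected open subset of $S^2$. It is the disjoint union of its regions and of open annuli around loops. So $e(I)=\sum_{\Omega\subset I}e(\Omega)\le1$. By Theorem \ref{thm:V},
\begin{equation}\label{fixedpart}
T_\cC-\V^T=n+\sum_{I\text{ free}}(1-e(I))\,y_I.
\end{equation}
For $n\ge0$ this is the class of a vector bundle. For $n>0$ it has a trivial summand, so $\DT(\cC)=0$.

Let $n=0$, and put $x_I=c_1(y_I)$ and $x_\Omega=c_1(y_\Omega)$. If $h_\Omega>0$, the Euler class of the $T$-moving part of $-\W_\Omega$ telescopes to $(-1)^{h_\Omega}(h_\Omega s+x_\Omega)$. Moreover $\prt(\W_\Omega)=h_\Omega$. By homogeneity we may put $s=1$ in \eqref{red2}. With \eqref{sign} we get
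\[
\DT(\cC)=\epsilon\,\frac{\Pi(\cC)}{\Pi(\cR)}\prod_{I\text{ free}}\int_{\PP^1}x_I^{1-e(I)}\prod_{\Omega\subset I}\Big(1+\frac{x_I}{h_\Omega}\Big)^{e(\Omega)}.
\]
Since $\int_{\PP^1}x_I=2$, the integrals are the numbers $w(I)$.
\end{proof}

\begin{remark}\label{rem:n}
Let $\cC$ be a component of $\M^T$ with constant hull. Then $\Ext^1(\cR,\cR)^T=0$ \cite[Rem.~2.9]{GKY}. So the factor $\eu(\chi(\cR,\cR)-1)$ in \eqref{def1} is non-zero exactly when $\Ext^2(\cR,\cR)^T=0$. In that case $n\ge0$.

To see this, replace each lattice on a free island by the smallest $z^j\C[z]^2$ containing it. This preserves \eqref{incl}. The new sheaf $\F'$ has the same pinned islands, hence the same $n$, and no free islands. In the language of \cite[Rem.~2.9]{GKY}, it has the same three face components and no other components. It is therefore a reduced isolated point of the $T$-fixed locus of its moduli space. Now \eqref{fixedpart} gives $n=\dim\Ext^2(\F',\F')^T$.
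\end{remark}

\begin{example}
In \cite[Ex.~6.4]{GKY} there is one free island, a disc of height 1, so $\DT(\cC)=2$. In \cite[Ex.~6.5]{GKY} the two configurations have a loop inside a region of height 1. It encloses a region of height 0 in one case and of height 2 in the other. Theorem \ref{B} gives the values $0$ and $2$ found there.
\end{example}

\section{Applications to toric Calabi--Yau 3-folds}

In this section we prove Theorem \ref{A} for $r=2$, and then Theorems \ref{C} and \ref{D}.

\subsection{Taut components}
Let $\cQ$ be taut. For an outer region $\Omega$, let $\hat e(\Omega)$ be $e(\Omega)$ plus the number of trivial loops adjacent to $\Omega$. By tautness, $y_\Omega=1$ and $h_\Omega$ is the same on all components of $\cQ^T$. So
\[
\A=\sum_{\Omega\text{ outer}}\hat e(\Omega)\W_\Omega-\sum_{\Omega\in\Reg(\cR)}e(\Omega)\W_\Omega\ \in\Z[\kappa^{\pm1}]
\]
only depends on $\cQ$. It satisfies $\A=-\A^\dagger$.

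An inner region with $c$ loops immediately inside it has Euler characteristic $1-c$. Hence Proposition \ref{prop:tower} and Theorem \ref{thm:V} give
\begin{equation}\label{VA}
\V^{T_0}=T_\cB-T_\cB^\dagger+\A\qquad\text{on every component of }\cB^T.
\end{equation}

\begin{lemma}\label{lem:A0}
If $\cQ$ is taut and $\A=0$, then $\sum_{\cC\subset\cQ^T}\DT(\cC)=\epsilon\,e(\cQ)$.
\end{lemma}
\begin{proof}
By \eqref{red2}, \eqref{VA}, and localization on the smooth projective variety $\cB$, the sum equals
\[
(-1)^b\int_\cB\eu(T_\cB^\dagger)=(-1)^{b+\dim\cB}e(\cB).
\]
The sign is $\epsilon$ by \eqref{sign}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} for $r=2$]
By Lemma \ref{lem:quot} and Propositions \ref{prop:tower} and \ref{prop:taut}, we have $\cZ_{\mathrm{red}}=\cB$. It remains to show $\A=0$. Subscripts will refer to the exponent of $\kappa$. For $j\ge0$ put
\[
a_j=\rk\A_{\ge j}=-\rk\A_{\le-j-1}.
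\]
We show $a_j\le0$ at one fixed point of $\cB$ and $a_j\ge0$ at another.

Let $\F\in\cB^T$. Put $\Def=\Ext^1(\F,\F)^{T_0}$, $\Ob=\Ext^2(\F,\F)^{T_0}$, and $\Theta=T_\F\cB$. By \eqref{rigid} and \eqref{VA},
\begin{equation}\label{defob}
\Def-\Ob=\Theta-\Theta^\dagger+\A.
\end{equation}
The equivariant obstruction theory presents the formal neighbourhood of $\F$ in $\cZ$ as the zero scheme of an equivariant formal map $\Phi:\Def\to\Ob$ without constant or linear terms. Suppose $\Phi$ maps a subspace $D\subset\Def$ into a subspace $O\subset\Ob$. The reduced zero scheme of $\Phi|_D$ has tangent space contained in $D\cap\Theta$. Therefore
\begin{equation}\label{krull}
\dim D-\dim O\le\dim(D\cap\Theta).
\end{equation}

Since $\cB$ is smooth and projective, it has a fixed point where all weights of $\Theta$ are $\ge0$. There $\Theta^\dagger$ has only negative weights. By equivariance, $\Phi$ maps $\Def_{\ge j}$ into $\Ob_{\ge j}$. So \eqref{defob} and \eqref{krull} give $a_j\le0$.

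Next take a fixed point where all weights of $\Theta$ are $\le0$. Stability gives $\Hom(\F,\cR\otimes K_X)=0$, so there are injections
\[
\kappa\,\Theta\subset\Hom(\F,Q\otimes K_X)\hookrightarrow\Ext^1(\F,\F\otimes K_X).
\]
By Serre duality we get a surjection $\Ob\to\Theta^\dagger$. Its kernel $\Ob'$ satisfies $\Def-\Ob'=\Theta+\A$.

As $\Phi$ has no linear term, it maps $\Def_{\le-j-1}$ into $\Ob_{\le-2j-2}$. The latter space is contained in $\Ob'_{\le-j-1}$, because the weights of $\Theta^\dagger$ are $\ge-1$. Now \eqref{krull} gives $\rk\A_{\le-j-1}\le0$, that is, $a_j\ge0$.

Thus all $a_j$ vanish and $\A=0$. Lemma \ref{lem:A0} completes the proof.
\end{proof}

\subsection{Polygons without interior vertices}

\begin{proof}[Proof of Theorem \ref{C}]
Here $\Sigma$ is a disc with boundary $\Sigma^\partial$. All loops are trivial. The arcs cut $\Sigma$ into discs, each containing one outer region. This region is pinned and has $\hat e=1$. So every $\cQ$ is taut. Applying Proposition \ref{prop:tower} to the one-point component $\{\cR\}$ shows that $\cR$ has no loops.

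The vertex $\phi_\cR(\Sigma_\rho)$ has height $v_\rho$ and line $p_\rho$. On $U_\tau$ the sheaf $\cR$ is a sum of two equivariant line bundles. The corresponding function $\psi$ in the proof of Theorem \ref{thm:V} is monotone on the segment $\Sigma_\tau$. Hence $\phi_\cR$ runs through $\Sigma_\tau$ along a geodesic, without turning back.

Consider the edge of $\cT$ between heights $j-1$ and $j$ in direction $p$. The boundary path crosses it once each time it enters or leaves the set of rays with $p_\rho=p$ and $v_\rho\ge j$. By hypothesis, this happens twice or not at all.

The two ends of an arc lie over the same edge of $\cT$. So the arcs of $\F$ and $\cR$ join the same pairs of boundary points. The outer regions of $\F$ thus correspond to the regions of $\cR$, with the same heights. Hence $\A=0$ and Lemma \ref{lem:A0} applies.
\end{proof}

\subsection{A counterexample on the resolved conifold}
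Let $S\to\PP^2$ be the toric blow-up with rays $n_1,\dots,n_6$ listed below. Let $n_\pm=(0,0,\pm1)$ be the two further rays of $S\times\PP^1$. Define $\pi:X\to S\times\PP^1$ by blowing up $\Gamma=D_2\cap D_+$ and then the strict transform of $\Gamma'=D_1\cap D_+$. The new rays are $n_7=n_2+n_+$ and $n_8=n_1+n_+$.

Choose distinct lines $p,p',p''$. Define $\cR$, up to a line bundle, by the following toric data.
\[
\begin{array}{c|ccccccccc}
\rho&1&2&3&4&5&6&7&8&\pm\\\hline
n_\rho&(1,0)&(3,1)&(2,1)&(1,1)&(0,1)&(-1,-1)&n_2+n_+&n_1+n_+&n_\pm\\
v_\rho&1&2&1&0&1&1&1&2&0\\
p_\rho&p&p&p&&p'&p''&p&p&
\end{array}
\]
Let $Y$ be the union of the charts of $\langle n_1,n_7,n_2\rangle$ and $\langle n_1,n_7,n_8\rangle$. Since $n_1+n_7=n_2+n_8$, this is the resolved conifold, with compact curve $C=D_1\cap D_7$. We take
\[
c_1=c_1(\cR),\qquad c_2=c_2(\cR)+C.
\]

We use two standard formulae. For a $T$-equivariant rank 2 reflexive sheaf $\cR'$ and a line $\ell$, put
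\[
D_\ell=\sum_{p_\rho=\ell}v_\rho D_\rho,\qquad \xi_\ell=D_\ell-\sum_{\ell'\ne\ell}D_{\ell'}.
\]
First, $\cR'$ is $\mu$-stable if and only if $\xi_\ell H^2<0$ for all $\ell$ \cite[Sect.~2.3]{GKY}. The analogous criteria for stability and semistability hold on a surface. Second, the discriminant $\Delta=4c_2-c_1^2$ is
\begin{equation}\label{disc}
\Delta(\cR')=-\sum_{\rho,\rho'}\delta_{\rho\rho'}v_\rho v_{\rho'}D_\rho D_{\rho'}=-\xi_\ell^2+4\sum_{\{\ell',\ell''\}}D_{\ell'}D_{\ell''}.
\end{equation}
Here $\delta_{\rho\rho'}=1$ if $p_\rho=p_{\rho'}$, and $\delta_{\rho\rho'}=-1$ otherwise. The last sum runs over pairs of distinct lines different from $\ell$. This is Klyachko's formula (cf.~\cite{GK1}). It can be checked equivariantly on the sets $U_\tau$, where $\cR'$ splits.

We also write $S$ for a general fibre of $X\to\PP^1$. The bundle $E=\cR|_S$ is a twist of the pull-back of $T_{\PP^2}$. It is stable for polarizations close to the ray of the pull-back of $\cO(1)$. Choose an ample divisor $H_1$ on $X$ such that $E$ is stable for $H_S=H_1|_S$, and put $H=H_1+NS$. Since $H^2=H_1^2+2NH_1S$, the sheaf $\cR$ is stable for $N\gg0$.

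\begin{proof}[Proof of Theorem \ref{D}]
The hull of a point of $\M_{Y\subset X}^T$ is stable and $T$-equivariant. Its second Chern class is $c_2(\cR)+kC$ for some $k\le1$. By Lemma \ref{lem:unique} below, the hull is $\cR$ when $N\gg0$. So the hypotheses of the Main Conjecture hold.

On $Y$ we have $\cR=L_1\oplus L_2$ with
\[
L_2\otimes L_1^{-1}=\cO(-D_1-D_7-2D_2-2D_8)\cong\kappa\otimes\cO(-D_2-D_8).
\]
This line bundle has degree $-2$ on $C$. So among the quotients of class $C$, the Euler characteristic is minimal only for $Q=L_2|_C$. This single point gives the highest power of $q$ on both sides of \eqref{main}. Since $c_1C$ is even and $N_{C/Y}\cong\cO(-1)^{\oplus2}$, its coefficient on the right is $\epsilon=-1$.

For the left hand side, we have $\chi(\cR,Q)=1-\kappa$ and $\chi(Q,Q)=1-\kappa^{-1}$. Then \eqref{V} gives $\V=\kappa^{-2}-\kappa$. The coefficient on the left is $s/(-2s)=-\frac12$.
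\end{proof}

\begin{lemma}\label{lem:unique}
Let $N\gg0$. Let $\cR'$ be a $T$-equivariant $\mu$-stable rank 2 reflexive sheaf on $(X,H)$ with $c_1(\cR')=c_1(\cR)$ and $\Delta(\cR')=\Delta(\cR)+4kC$ for some $k\le1$. Then $\cR'\cong\cR$.
\end{lemma}
\begin{proof}
In this proof $v_\rho,p_\rho$ denote the toric data of $\cR'$.

\smallskip
\noindent\textbf{Step 1: $E'=\cR'|_S$ is semistable.} Otherwise some $\xi=\xi_\ell$ has $\beta:=\xi H_1S\ge1$. Consider the form $(D,D')=DD'H_1$ on divisors. Put $d=H_1^2S$ and $H'=H_1+2NS$. Stability of $\cR'$ gives $(\xi,H')<0$.

The class $d\xi-\beta H'$ is orthogonal to the isotropic class $S$. By the Hodge index theorem its square is $\le0$. Hence
\[
d^2(\xi,\xi)<-(H',H')<-4Nd.
\]
On the other hand, $\Delta(\cR')+\xi^2$ is effective by \eqref{disc}. So $-(\xi,\xi)\le(\Delta(\cR)+4C)H_1$. This is a contradiction once $N$ exceeds a bound independent of $\cR'$.

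\smallskip
\noindent\textbf{Step 2: $E'\cong E$.} Since $CS=0$, the two bundles have the same Chern classes. So $\chi(E,E')=\chi(T_{\PP^2},T_{\PP^2})=1$. By semistability, $\Ext^2(E,E')=\Hom(E',E\otimes K_S)^*=0$. Thus there is a non-zero map $E\to E'$. It is injective because $E$ is stable, and it is an isomorphism because the determinants agree.

The equivariant structure on a simple bundle is unique up to a character. So we may assume that $(v_\rho,p_\rho)$ is as in the table for $\rho=1,\dots,6$.

\smallskip
\noindent\textbf{Step 3: four candidates.} Consider a toric blow-up along $D_a\cap D_b$ with new ray $c$. The push-forward of \eqref{disc} is the corresponding expression downstairs plus $\theta D_aD_b$, where
\[
\theta=v_a^2+v_b^2+v_c^2+2\delta_{ab}v_av_b-2\delta_{ac}v_av_c-2\delta_{bc}v_bv_c.
\]
If at most two distinct lines occur, then $\theta$ is a square. Otherwise $\theta=(v_a-v_b)^2+v_c^2+2v_c(v_a+v_b)$. So $\theta\ge0$.

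Moreover, $\theta\equiv v_a+v_b+v_c$ modulo 2, and this is the parity of the degree of $c_1$ on a general exceptional fibre. For both of our blow-ups that degree is odd, as the table shows. Therefore
\[
\pi_*\Delta(\cR')=\Delta(E)-2v_+\xi_{p_+}(E)D_+-2v_-\xi_{p_-}(E)D_-+\theta\,\Gamma+\theta'\,\Gamma'
\]
with $\theta,\theta'\ge1$, where classes on $S$ are pulled back to $S\times\PP^1$. Since $\pi_*C=0$, this equals $\pi_*\Delta(\cR)=\Delta(E)+\Gamma+\Gamma'$.

Intersect with $H_S$. As $\xi_\ell(E)H_S<0$ for all $\ell$, we find $v_\pm=0$ and $\theta=\theta'=1$. This forces
\[
v_7=2+\eta,\qquad v_8=1+\eta',\qquad \eta,\eta'\in\{\pm1\},
\]
with $p_7=p$, and with $p_8=p$ if $v_8>0$.

\smallskip
\noindent\textbf{Step 4: conclusion.} We have $\xi_p=\pi^*\xi_0+\eta D_7+\eta'D_8$, where
\[
\xi_0=D_1+2D_2+D_3-D_5-D_6.
\]
On $S$ we have $D_1^2=-2$ and $D_2^2=-1$. So $\xi_0\Gamma=0$ and $\xi_0\Gamma'=-1$. Let $f=D_7D_8$, which is the class of a fibre of the second blow-up. By \eqref{disc},
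\[
\Delta(\cR')=\Delta_0+2\eta'(1-\eta)f,
\]
with $\Delta_0$ independent of $\eta,\eta'$. The sheaf $\cR$ corresponds to $(\eta,\eta')=(-1,1)$. For each of the other three choices, $\Delta(\cR')-\Delta(\cR)$ is a non-zero multiple of $f$. It is not a multiple of $C$, because $fD_7=0$ and $CD_7=-1$.

So $\cR'$ and $\cR$ differ by a line bundle. This line bundle is trivial, since the first Chern classes agree.
\end{proof}

\bigskip
\noindent{\large\textit{Part II: Arbitrary rank}}

\section{$T_0$-localization}

In this section we prove Theorem \ref{A} for log Calabi--Yau compactifications and any rank. Let $\nu_Z$ be the Behrend function of a scheme $Z$. We use three known results.
\begin{itemize}
\item If $Z$ is projective with a symmetric obstruction theory, then $\deg[Z]^\vir=e(Z,\nu_Z)$ \cite{Beh}.
\item If $Z$ is the critical scheme of a function $f$ on a smooth variety $M$, then $\nu_Z(P)=(-1)^{\dim M}(1-e(F_P))$, where $F_P$ is the Milnor fibre at $P$ \cite{Beh}.
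\item At any critical point of a holomorphic function on a manifold, the Lefschetz number of the monodromy of the Milnor fibre is zero \cite{ACa}.
\end{itemize}

\subsection{Symmetric obstruction theories of weight one}

\begin{proposition}\label{prop:nu}
Let $Z$ be a projective scheme with a linearized $\C^*$-action and an equivariant perfect obstruction theory $E\to\mathbb L_Z$. Suppose there is an equivariant symmetric isomorphism $\vartheta:E\to E^\vee[1]\otimes\kappa$, where $\kappa$ has weight one. Then $\nu_Z(P)=(-1)^{\dim T_PZ}$ at every fixed point $P$.
\end{proposition}
\begin{proof}
Embed an invariant affine neighbourhood of $P$ equivariantly in a smooth affine variety $M$ with $T_PM=T_PZ$, and let $\mathcal I$ be its ideal. After shrinking, the obstruction theory is an equivariant map of complexes
\[
(\varphi,\mathrm{id}):[E_1\to\Omega_M|_Z]\longrightarrow[\mathcal I/\mathcal I^2\to\Omega_M|_Z]
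\]
with $\varphi$ surjective. The differential $d\circ\varphi$ vanishes at $P$.

We follow \cite[Lem.~1.6, 1.7]{BF}. All choices can be made equivariantly because $\C^*$ is linearly reductive. Represent $\vartheta$ by a map of complexes and average it with its transpose. Since the differentials vanish at $P$, its components are invertible near $P$. This identifies $E_1$ with $T_M|_Z\otimes\kappa$ in such a way that $d\circ\varphi$ is symmetric.

Lift $\varphi$ to an equivariant map $T_M\otimes\kappa\to\mathcal I$. This is a 1-form $\omega$ of weight one whose coefficients generate $\mathcal I$ near $P$. The symmetry says that $d\omega\in\mathcal I\,\Omega^2_M$.

Let $\zeta$ be the vector field of the action, normalized so that $L_\zeta\omega=\omega$. Put $f=\iota_\zeta\omega$, a function of weight one. Since $\zeta$ vanishes at $P$, Cartan's formula gives
\[
df=\omega-\iota_\zeta d\omega\equiv\omega\pmod{\mathfrak m_P\,\mathcal I\,\Omega_M}.
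\]
By Nakayama's lemma, $Z$ is the critical scheme of $f$ near $P$.

Choose analytic coordinates at $P$ in which $S^1\subset\C^*$ acts unitarily. The action preserves Milnor balls, and it rotates the value of $f$ exactly once. So it trivializes the Milnor fibration, and the monodromy is the identity. Its Lefschetz number is then $e(F_P)$, which vanishes by A'Campo's theorem. Therefore $\nu_Z(P)=(-1)^{\dim M}$.
\end{proof}

\subsection{Log Calabi--Yau compactifications}

\begin{proof}[Proof of Theorem \ref{A} for log Calabi--Yau compactifications]
By Lemma \ref{lem:quot}, $\cZ$ is projective. Let $B$ be the polar divisor of the volume form. It is disjoint from $Y$. Since the form has no zeros, there is a $T$-equivariant exact sequence
\begin{equation}\label{anti}
0\to K_X\to\cO_X\otimes\kappa\to\cO_B\otimes\kappa\to0.
\end{equation}

Let $\FF$ be the universal sheaf, possibly twisted, on $X\times\cZ$. Put $\mathcal H=R\mathcal{H}om(\FF,\FF)_0$, and let $\mathrm{pr}$ be the projection to $\cZ$. By \cite{GP}, $\cZ$ has the $T/T_0$-equivariant perfect obstruction theory
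\[
E=R\mathrm{pr}_*(\mathcal H\otimes K_X)^{T_0}[2].
\]
The first map of \eqref{anti} and Serre duality give
\[
\vartheta:E\to(R\mathrm{pr}_*\mathcal H)^{T_0}[2]\otimes\kappa=E^\vee[1]\otimes\kappa.
\]
This map is symmetric because the trace pairing on $\mathcal H$ is symmetric, exactly as in \cite[Sect.~1.5]{BF}.

We claim that $\vartheta$ is an isomorphism. Up to a shift, the derived fibre of its cone at a closed point $\F$ is
\[
R\Gamma\big(R\mathcal{H}om(\F,\F)_0\otimes^L\cO_B\big)^{T_0}.
\]
The $T_0$-equivariant inclusion $\F\subset\cR$ is an isomorphism near $B$, so we may replace $\F$ by $\cR$ here. By \eqref{rigid} and stability, $R\Hom(\cR,\cR)_0^{T_0}=0$. By Serre duality, also $R\Hom(\cR,\cR\otimes K_X)_0^{T_0}=0$. The claim now follows from \eqref{anti}.

Proposition \ref{prop:nu} therefore applies to $\cZ$. At a $T$-fixed point $\F$, condition \eqref{rigid} and the isomorphism $\vartheta$ give
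\[
\V^{T_0}=T_\F\cZ-(T_\F\cZ)^\dagger.
\]
By \eqref{sign}, we get $\nu_\cZ(\F)=(-1)^{\dim T_\F\cZ}=(-1)^b\epsilon$. The Behrend function is constant on orbits, and non-trivial orbits have Euler characteristic zero. Hence
\[
\deg[\cZ]^\vir=e(\cZ,\nu_\cZ)=(-1)^b\epsilon\,e(\cZ^T)=(-1)^b\epsilon\,e(\cZ).
\]
The theorem follows from \eqref{redr}.
\end{proof}

\end{document}
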